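\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{duality}}
\newtheorem*{thmB}{Theorem \ref{vanishing}}
\newtheorem*{thmC}{Theorem \ref{koszul}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bP}{\mathbf{P}}
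\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Duality and Koszul models for categorified spin networks]{Duality, vanishing and Koszul models for morphisms between categorified spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complex of morphisms between any two categorified spin networks is the dual, over a polynomial ring, of a complex attached to the closed network obtained by gluing them. It vanishes exactly when some edge of the closed network outweighs the rest of a cut. A graphical calculus identifies the complex of the closed network with an explicit Koszul complex, for every nonvanishing coloring of every graph without a $K_4$ minor and for every tetrahedron with a degenerate vertex. No graph with a $K_4$ minor has such a formula for all colorings.
\end{abstract}

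\maketitle

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{Kh00,BN05} turns elements of the Temperley-Lieb algebra into chain complexes, and inner products into complexes of morphisms. The inner product of two spin networks is well understood. It is symmetric, it is the evaluation of the closed network obtained by gluing, and recoupling theory \cite{KL94} computes it by local rules. We ask how much of this survives for the categorified spin networks of Cooper and Krushkal \cite{CK12}. We work over $\Z[\a]$, where $\a$ is the value of two dots on a sheet.

A categorified spin network carries an unbounded complex $P_n$ on each edge of color $n$. Write $\ket{Y}=\Hom(\varnothing,Y)$. For networks $M,N$ with $2m$ boundary strands, Hogancamp \cite{H12} proved that
\[
\Hom(M,N)\cong q^m\ket{N\cup M^\vee}.
\]
The right side mixes projectors with their duals, which are unbounded in the opposite direction, and it must be totalized with direct products. He gave rules for simplifying such diagrams, among them a one-sided vanishing rule, and expressed the endomorphism complexes of trees with at most two vertices as closed networks.

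Our first theorem removes the dual projectors, for all $M$ and $N$. To an oriented edge $e$ of color $n_e$ attach the polynomial
\[
X_e(z)=\sum_{0\le r<n_e}x_{e,r}z^r,\qquad \deg x_{e,r}=t^{-2r}q^{2r+2},
\]
and attach $-X_e$ to the opposite orientation. Here $t$ records homological degree. Let $S_N$ be the polynomial ring over $\Z[\a]$ in the variables of all edges of $N$, and put $\nu_N=\prod_e t^{-n_e^2}q^{n_e(n_e+1)}$. For a closed network $G$ we lift $\ket{G}$ to a complex $C(G)$ of free $S_G$-modules, of finite rank up to homotopy. Let $N^\dagger$ be the mirror image of $N$, with ordinary projectors on its edges.

\begin{thmA}
For any two spin networks with the same colored boundary,
\[
\Hom(M,N)\simeq q^m\nu_N\Hom_{S_N}\big(C(M\cup N^\dagger),S_N\big).
\]
For every closed network $G$, the complex $C(G)$ is self-dual over $S_G$, up to the shift $\nu_G$ and the signs of the variables.
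\end{thmA}

Thus $\Hom(M,N)$ and $\Hom(N,M)$ are two duals of one complex. We determine exactly when they vanish. Call a closed network \emph{balanced} if no edge of a cut has color greater than the sum of the other colors in that cut.

\begin{thmB}
The following are equivalent: $\Hom(M,N)\simeq0$; $\Hom(N,M)\simeq 0$; $C(M\cup N^\dagger)\simeq 0$; the network $M\cup N^\dagger$ is not balanced.
\end{thmB}

So for spin networks the semi-orthogonality rule of \cite{H12} holds in both directions, and there is no other source of vanishing.

It remains to compute $C(G)$. Write $[F]_r^s$ for the list of coefficients of $z^r,\dots,z^{s-1}$ in $F$, and $\Kos$ for the Koszul complex of a list. We prove four local rules, each linear over all edge variables. Each rule simplifies the network and tensors with a shifted Koszul complex.
\begin{enumerate}
\item Absorption rule (proposition \ref{absorption}). A projector of color $k$ with polynomial $X'$ is absorbed by an adjacent one with polynomial $X$, leaving $\Kos[X'-X]_0^k$.
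\item Circle rule (proposition \ref{circle}). A circle of color $n$ is $q^{-n}\Kos[X^2-\a]_0^n$.
\item Bigon rule (proposition \ref{bigon}). A bigon with sides $a=i+j$ and $b=i+k$ on an edge $c=j+k$ can be erased, leaving
\[
q^{-i}\Kos\big([X_a+X_b]_0^i,\ [X_a+X_c]_0^j,\ [X_b+X_c]_0^k,\ [\Omega]_c^{i+j+k}\big),
\]
where the three edges point away from their common vertex and
\[
\Omega=X_aX_b+X_aX_c+X_bX_c+\a.
\]
\item Triangle rule (proposition \ref{triangle}). A triangle in which two sides add up to the leg at their common vertex can be contracted, leaving a Koszul complex on linear forms.
\end{enumerate}

\begin{thmC}
Let $G$ be a balanced closed network. If its graph has no $K_4$ minor, or if it is a tetrahedron with a degenerate vertex, then these rules identify $C(G)$ with a shifted Koszul complex on explicit linear and quadratic polynomials. Conversely, every graph with a $K_4$ minor has a balanced coloring for which $C(G)$ is not equivalent to any shifted Koszul complex.
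\end{thmC}

Together with the duality theorem, this gives $\Hom(M,N)$ in closed form whenever $M\cup N^\dagger$ is of one of these types. In particular it gives the endomorphism complex of every tree (corollary \ref{trees}). We do not obtain a closed form for nondegenerate tetrahedra, and we do not determine the product on the endomorphism complexes.

We remark on earlier work. The polynomial action on $P_n$, and finite generation over it, are due to Hogancamp \cite{H14}; the results of that paper are our main input. The circle rule at $\a=0$ is the formula conjectured by Gorsky, Oblomkov and Rasmussen \cite{GOR13}. Ballinger, Gorsky, Hogancamp and Wang \cite{BGHW25} obtained it over $\Q$ as the first page of a spectral sequence. They used the link splitting deformation \cite{BS15,GH22} and interpreted $X(z)$ as an interpolation polynomial, and we take both ideas from them. We need the circle and the theta network integrally and in deformed form, so we compute them from the start. The induction for the theta network imitates the classical recursions \cite{MV94}.

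The theta network with all colors $2$ was computed in \cite{CHK11}, and Frenkel, Stroppel and Sussan \cite{FSS12} realize theta and tetrahedral networks as Ext groups in Lie theory. Two-sided orthogonality for trees with four legs is stated without proof in \cite{H12}. Hogancamp, Rose and Wedrich \cite{HRW24} prove orthogonality of a spin network basis for a symmetrized pairing. Our proof of nonvanishing combines Rozansky's approximation of $P_n$ by twists \cite{Roz14}, the rank inequality of Batson and Seed \cite{BS15}, and Seymour's theorem on sums of circuits \cite{Se79}.

\textbf{Organization of the paper.} Section \ref{pre} collects the combinatorics of spin networks, and section \ref{cat} the known facts about projectors. In section \ref{deformed} we compute the deformed endomorphism rings of an edge and of a vertex. Section \ref{dual} constructs $C(G)$ and proves the duality theorem. Section \ref{calc} contains the vanishing theorem, the graphical calculus and the computations. The homological lemmas are in the appendix (section \ref{app}).

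\section{Pre-categorification}\label{pre}

\begin{definition}
A \emph{spin network} is a finite graph in a disk, with univalent vertices on the boundary and interior vertices of valence two or three, whose edges have colors $n_e\ge0$. The colors at a bivalent vertex agree. The colors at a trivalent vertex have the form
\[
a=i+j,\qquad b=i+k,\qquad c=j+k
\]
with integers $i,j,k\ge 0$. The vertex is \emph{degenerate} if $ijk=0$.
\end{definition}

Closed networks are regarded as lying in the sphere. The gluing points of $M\cup N^\dagger$ are bivalent vertices, so its edges are those of $M$ together with those of $N$. A \emph{cut} is the set of edges joining a set of vertices to its complement. The sum of the colors in a cut is even, since this holds at each vertex. A \emph{circuit} is a simple closed path.

\begin{theorem}[Seymour \cite{Se79}; see also \cite{AGZ94}]\label{seymour}
Give the edges of a planar graph weights $n_e\in\Z_{\ge0}$. Suppose that every cut has even weight, and that no edge carries more than half the weight of a cut containing it. Then there is a multiset of circuits which covers each edge $e$ exactly $n_e$ times.
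\end{theorem}

\begin{example}\label{tet}
Let $a_1,\dots,a_4$ be the half sums of the colors at the vertices of a tetrahedron, and $b_1,b_2,b_3$ the half sums along its quadrilaterals. Up to a sign and a ratio of quantum factorials, its evaluation is the Racah sum \cite{KL94,MV94}
\[
\sum_s\frac{(-1)^s[s+1]!}{\prod_i[s-a_i]!\prod_j[b_j-s]!}.
\]
The sum has one term exactly when some vertex is degenerate.

Now color two opposite edges by $2$ and the others by $3$. Then $a_i=4$ and $b=(5,5,6)$, and the sum is $(1-[2][6])\,[5]!/[2]$. The polynomial $q^6([2][6]-1)$ is monic of degree $6$ in $q^2$, has constant term $1$, and takes the value $11$ at $q=1$. A cyclotomic polynomial with value $11$ at $1$ has degree at least $10$. So this evaluation has a nonzero root which is not a root of unity.
\end{example}

\section{The categorification}\label{cat}

\subsection{Conventions}
We use Bar-Natan's categories of crossingless tangles and dotted cobordisms, with the conventions of \cite{H12}. A dot has degree $q^2$ and square $\a$. Vertical and horizontal composition are written $\otimes$ and $\sqcup$, and $\cup$ denotes gluing along the whole boundary. Complexes of tangles are bounded above. The complex $\Hom$ is spanned by bihomogeneous maps.

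The \emph{level} of the bidegree $t^hq^j$ is $h+j$. Throughout the paper, \emph{$H^s$ denotes homology in level $s$}, and ``even'' homology means homology in even levels. Differentials have level $1$, the variables $x_{e,r}$ have level $2$, and $\a$ has level $4$.

A \emph{diagram} is a crossingless tangle without circles. Every object is a sum of shifted diagrams. Morphism spaces between diagrams are free of finite rank over $\Z[\a]$, and apart from the integer multiples of identities they lie in positive $q$-degree. So for each diagram $D$ there is an additive functor $\mu_D$ to graded abelian groups which sends $D$ to $\Z$ and kills all other diagrams and all morphisms of positive degree. Contractible summands of $\mu_D(Y)$ can be removed from a complex $Y$ by Gaussian elimination.

If $F$ is a bounded complex with $2m$ endpoints, the duality of \cite{H12} gives natural isomorphisms
\begin{equation}\label{olddual}
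\begin{split}
\Hom(F,Y)&\cong q^m\ket{Y\cup F^\vee},\\
\Hom(Y,F)&\cong q^m\Hom_{\Z[\a]}(\ket{Y\cup F^\vee},\Z[\a]).
\end{split}
\end{equation}
Here $(\ )^\vee$ is the contravariant reflection functor. It commutes with planar composition.

\subsection{Projectors}
The complex $P_n$ of \cite{CK12} kills turnbacks and lies in non-positive degrees. It contains the identity diagram exactly once, as its degree zero term $\iota:1_n\to P_n$. It is unique up to homotopy. We use the following facts from \cite{H12} freely.
\begin{itemize}
\item If every diagram in $Y$ has fewer than $n$ through strands, then $P_n\otimes Y\simeq0$.
\item If $Y$ kills turnbacks, then $\iota:Y\to P_n\otimes Y$ is an equivalence. For every $Y$ on $n$ strands, $P_n\otimes Y\simeq Y\otimes P_n$.
\item If $\Hom(D,Y')\simeq0$ for all diagrams $D$ in $Y$, then $\Hom(Y,Y')$ and $\ket{Y'\cup Y^\dagger}$ are contractible.
\end{itemize}

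Let $e_r$ be the Temperley-Lieb generators. Put $D_0=1_n$ and $D_r=e_{n-1}e_{n-2}\cdots e_{n-r}$.

\begin{theorem}[Hogancamp \cite{H14}, section 1]\label{hog}
Set $\a=0$. There are chain maps $u_1,\dots,u_n$ of $P_n$, with $\deg u_k=t^{2-2k}q^{2k}$ and $u_1$ a dot, which have the following properties.
\begin{enumerate}
\item $\End(P_n)$ retracts, equivariantly for the $u_k$, onto a complex
\[
W_n=\Z[u_1,\dots,u_n]/(u_1^2)\otimes\Lambda[\xi_2,\dots,\xi_n],\qquad\deg\xi_k=t^{1-2k}q^{2k+2},
\]
in which $du_k=0$ and $d\xi_k\in 2u_1u_k+\Z[u_2,\dots,u_{k-1}]$.
\item For $n\ge2$, $\Cone(u_n)$ is equivalent to a convolution $Q_n$ of $2n$ complexes
\[
t^{-r}q^r(P_{n-1}\sqcup1)\otimes D_r,\qquad t^{r+1-2n}q^{2n-r}(P_{n-1}\sqcup1)\otimes D_r\qquad(0\le r<n).
\]
The maps between consecutive terms with different $r$ are saddles.
\item For $k\ge2$, $\Cone(u_k)\simeq(Q_k\sqcup1_{n-k})\otimes P_n$. The tensor product of the $Q_k\sqcup1_{n-k}$, for $k=2,\dots,n$, is equivalent to a bounded complex. Tensoring it with $\Z[u_2,\dots,u_n]$ and twisting the differential gives a complex equivalent to $P_n$.
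\end{enumerate}
\end{theorem}

Each $u_k$ generates the homology in its bidegree, so we may reflect $Q_n$ in either axis. By (3), and by commuting and absorbing copies of $P_n$, the complex $\Cone(u_1)\otimes\dots\otimes\Cone(u_n)$ is equivalent to a bounded complex. Also by (3), a closed diagram of projectors at $\a=0$ is equivalent to a complex of finite rank below each level.

\subsection{Vertices}
The categorified vertex is $V=(P_a\sqcup P_b\sqcup P_c)\otimes T$. Here $T$ is the unique diagram with no arc returning to its own group of endpoints. It has $i$ arcs from $a$ to $b$, $j$ from $a$ to $c$, and $k$ from $b$ to $c$. A network becomes a complex by placing $P_{n_e}$ on each edge and $T$ at each trivalent vertex.

We also allow $V=P_n$ and $T=1_n$. In both cases $\Hom(D,V)\simeq0$ for $D\ne T$. Hence $\End(V)\to\Hom(T,V)$ is a homotopy equivalence.

\begin{lemma}\label{count}
Let $V$ have $2m$ endpoints. Suppose that $T^\dagger$ occurs exactly twice in a complex $Y$, with shifts $t^hq^s$ and $t^{h'}q^{s'}$, where $h'<h$. Then, in the derived category of $\End(V)$, the module $t^{-h}q^{m-s}\ket{V\cup Y}$ is the cone of a map $\End(V)\to\End(V)$ of degree $t^{h'-h+1}q^{s'-s}$.
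\end{lemma}
\begin{proof}
The subcomplex of $Y$ in homological degrees $\ge h$ contains $T^\dagger$ once, and so does the quotient. The functor $\ket{V\cup-}$ kills all other diagrams. It therefore sends each of these two complexes to a free module of rank one, up to quasi-isomorphism.
\end{proof}

\section{Deformed sheet algebras}\label{deformed}

\subsection{Curved complexes}
We use the deformation of \cite{BS15,GH22}; for tangles compare \cite{GL20}. Shade the regions of our pictures in checkerboard fashion. An endpoint $s$ of a piece of a picture gets the sign $\e_s=1$ if the shading is on the left as one leaves the piece, and $\e_s=-1$ otherwise. Signs alternate around a piece, and glued endpoints have opposite signs. Let $\chi_s$ be $\e_s$ times the dot at $s$.

Label each endpoint $s$ by a variable $y_s$ of degree $t^2q^{-2}$, hence of level $0$. Labels may repeat. A \emph{deformation} $\bY$ of $(Y,d)$ is a bihomogeneous power series $\delta\in\End(Y)[[y]]$ with
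\[
\delta|_{y=0}=d,\qquad\delta^2=W:=\sum_sy_s\chi_s.
\]
Morphisms between deformations with the same labels are power series, with differential $[\delta,-]$. Deformations can be glued along endpoints with equal labels. Differentiating $\delta^2=W$ with respect to a label $y$ gives the \emph{dot sliding} relation $\sum_{y_s=y}\chi_s\simeq0$.

A diagram with equal labels at the ends of each arc is a deformation with $\delta=0$. The crossing $\sigma=(t^{-1}qe_1\to1_2)$, with labels $y_1,y_2$ on its strands, is deformed by adding $\e_1(y_1-y_2)$ times the saddle $1_2\to e_1$; the equation $\delta^2=W$ is the neck cutting relation. This deforms all positive braids.

\begin{lemma}
Give $P_n$ the labels $y_1,\dots,y_n$ on both top and bottom. Then it has a deformation $\bP_n$ for which $\iota$ is closed.
\end{lemma}
\begin{proof}
The endomorphisms which vanish on $1_n$ are closed under composition, and they form the contractible complex $\mathfrak a=\Hom(P_n/1_n,P_n)$. The coefficients of $W$ lie in $\mathfrak a$. Suppose that $\delta\in d+\mathfrak a[y]$ satisfies $\delta^2=W$ up to some order in $y$. Since $[\delta,\delta^2-W]=0$, the lowest term of $\delta^2-W$ is a cycle in $\mathfrak a[y]$. Write it as $[d,h]$. Then $\delta-h$ is a solution to the next order.
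\end{proof}

We call any such $\bP_n$ a \emph{box}. By section \ref{pert}, a closed map which is an equivalence at $y=0$ is an equivalence. So a box absorbs adjacent boxes of smaller or equal size. Likewise, attaching a positive braid to a box induces an equivalence of endomorphism complexes.

Let $R=\Z[\a,y]$, and let a bar denote reduction modulo $(\a,y)$. Closed diagrams of boxes and braids give \emph{tame} complexes over $R$, in the sense of section \ref{pert}. So do the endomorphisms of a box or a vertex.

\begin{lemma}\label{low}
Let $\bP$ be a deformation of a complex equivalent to $P_n$. Then $H^0(\End\bP)=\Z[y]$, and $H^2(\End\bP)$ is free over $\Z[y]$ on lifts of $u_1,\dots,u_n$.
\end{lemma}
\begin{proof}
By perturbation, $\End\bP$ is equivalent to $W_n\otimes R$ with a deformed differential. In levels $0,1,2,3$ this has, as $\Z[y]$-bases, the element $1$, the empty set, the $u_k$, and the $\xi_k$. The differential is injective on level $3$, because its reduction is. So it vanishes on level $2$.
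\end{proof}

\subsection{The edge}
For a set $I$ of labels put $p_I(z)=\prod_{y\in I}(z-y)$. A congruence between polynomials in $z$ stands for the vanishing of all coefficients of the remainder. Write $R[X]$ for the polynomial ring on the coefficients of $X=\sum_{r<n}x_rz^r$. For $I=\{y_1,\dots,y_n\}$ define
\[
A_n=R[X]/(X^2\equiv\a\bmod p_I).
\]
In characteristic zero, the next result corresponds to the computation of deformed stable homology in \cite{BGHW25}.

\begin{proposition}\label{edge}
There is a unique polynomial $U=\sum_{r<n}U_rz^r$ over $H^2(\End\bP_n)$ such that $U(y_s)=\chi_s$ at every top endpoint $s$. The assignment $X\mapsto U$ is a ring isomorphism $A_n\cong H(\End\bP_n)$.
\end{proposition}
\begin{proof}
Uniqueness follows from lemma \ref{low}. The case $n=1$ is clear. Let $n\ge2$, and assume the result for $n-1$. Let $u$ be a cycle lifting $u_n$.

\textbf{Step 1.} We show that $y_r-y_s$ divides $\chi_r-\chi_s$ in $H^2$. Any two boxes of the same size and labels are equivalent, since each absorbs the other. For $n=2$ we may therefore use
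\[
P_2=(\cdots\xrightarrow{\ -\ }e_1\xrightarrow{\ +\ }e_1\xrightarrow{\ -\ }e_1\longrightarrow1_2),
\]
where $\pm$ means the top dot plus or minus the bottom dot. Let $\kappa$ be the identity from each odd homological degree to the next lower one. Let $\lambda$ be the saddle from degree $0$ to degree $-1$, and the identity from each negative even degree to the next lower one. Then $\delta=d+\e_1(y_1-y_2)\kappa$ defines a box, and
\[
[\delta,\lambda]=(\text{top left dot})+(\text{bottom right dot})+\e_1(y_1-y_2)[\kappa,\lambda].
\]
The cycle $[\kappa,\lambda]$ has identity components while $d$ has none. So its class is indivisible and equals $\pm u$. Dot sliding now gives $\chi_1-\chi_2=\pm(y_1-y_2)u$.

For general $n$, attach a braid which makes the labels $y_r,y_s$ adjacent, attach $\bP_2$ there, and slide the two dots onto it.

\textbf{Step 2.} Put $B=\End(\bP_{n-1})[y_n]$ and
\[
Z=\Hom(1_n,\bP_n\otimes(\bP_{n-1}\sqcup1))\simeq\End(\bP_n).
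\]
The actions of $B$ and $u$ on $Z$ commute. The cone of $u$ on $\bar Z$ is $q^{n-1}\ket{P_{n-1}\cup Y}$, where $Y$ is $qQ_n$ with its last strand closed up. The identity diagram occurs in $Y$ only in the terms $D_0$ and $D_1$, with shifts
\[
1,\ q^2;\qquad t^{-1}q^2;\qquad t^{2-2n}q^{2n};\qquad t^{1-2n}q^{2n},\ t^{1-2n}q^{2n+2}.
\]
The saddles cancel the middle four copies. By theorem \ref{hog}(1), $H(\bar Z)$ vanishes in negative levels and in level $1$. Lemmas \ref{count} and \ref{twocell} therefore give
\[
Z\simeq\Cone(f:B[u]\to B[u]),\qquad\deg f=t^{2-2n}q^{2n+2}.
\]
In particular $f$ generates the kernel of the ring map $A_{n-1}[y_n,u]\to H(\End\bP_n)$, and this map is bijective in level $2$.

\textbf{Step 3.} Let $X$ be the polynomial of $A_{n-1}$. Put $p(z)=\prod_{s<n}(z-y_s)$ and $g=(X^2-\a)/p\in A_{n-1}[z]$. By step 1, $\chi_n-X(y_n)$ is divisible by each $y_n-y_s$ in the free module $H^2$. Comparing degrees,
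\[
\chi_n=X(y_n)+c\,p(y_n)u
\]
for an integer $c$, and $c=\pm1$ if $n=2$. Put
\[
F=g(y_n)+2cuX(y_n)+c^2u^2p(y_n).
\]
Since $\chi_n^2=\a$, we have $p(y_n)F=hf$ for some $h\in\Z[y]$.

Let $w\in\Z$ be the coefficient of $x_0u$ in $f$. The polynomial $d\xi_n$ of theorem \ref{hog}(1) vanishes in $H(\bar Z)$, so it is an integer multiple of $\bar f$. Hence $w$ divides $2$. Comparing coefficients of $x_0u$ gives $h=(2c/w)p(y_n)$. As $p(y_n)$ is monic in $y_n$, we conclude that $F=(2c/w)f$.

No prime divides $F$. For $n=2$ this is visible in the coefficient of $u^2$. For $n\ge3$, the homomorphism to $\Z$ given by $X\mapsto z^{n-2}$, $y_n\mapsto1$ and $\a,u,y_1,\dots,y_{n-1}\mapsto0$ sends $F$ to $1$. Thus $2c=\pm w$, which forces $c=\pm1$ and $f=\pm F$.

The leading coefficient of $F$ in $u$ is $p(y_n)$, so $F$ is a nonzerodivisor. Therefore $H(\End\bP_n)=A_{n-1}[y_n,u]/(F)$. This ring is $A_n$, with polynomial $U=X+cup$.
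\end{proof}

By lemma \ref{low}, $U_r$ reduces to $\pm u_{r+1}$. By dot sliding, the polynomial which interpolates at the bottom endpoints is $-U$. For an oriented box we always read $U$ at the head.

\begin{lemma}\label{compare}
Attach a box $\bP_k$ with label set $I$ to $\bP_n$, where $k\le n$, possibly through a positive braid. Orient both boxes the same way. Then their polynomials are congruent modulo $p_I$ in the homology of the endomorphism complex of the composite.
\end{lemma}
\begin{proof}
By dot sliding they agree at every $y\in I$, and $H^2$ is free by lemma \ref{low}.
\end{proof}

\subsection{A complete intersection}
Let $I,J,K$ be disjoint sets of labels of sizes $i,j,k$, and put $m=i+j+k$. Let $X_a,X_b,X_c$ have $a,b,c$ coefficients. Define $A(I,J,K)$ to be the quotient of $R[X_a,X_b,X_c]$ by the $2m$ relations
\begin{equation}\label{rels}
\begin{gathered}
X_a+X_b\equiv0\bmod p_I,\quad X_a+X_c\equiv0\bmod p_J,\quad X_b+X_c\equiv0\bmod p_K,\\
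\Omega\equiv0\bmod p_Ip_Jp_K.
\end{gathered}
\end{equation}
Given the linear relations, the last congruence depends only on the classes of $X_a$, $X_b$, $X_c$ modulo $p_Ip_J$, $p_Ip_K$, $p_Jp_K$. For example, adding $p_Ip_Jh$ to $X_a$ adds $p_Ip_Jh(X_b+X_c)$ to $\Omega$. Note also that
\begin{equation}\label{omega}
\Omega=(X_a+X_b)(X_a+X_c)-(X_a^2-\a).
\end{equation}
In particular $A(I,J,\varnothing)\cong A_a$.

\begin{lemma}\label{ci}
The Koszul complex of \eqref{rels} is a resolution of $A(I,J,K)$. Differences of distinct labels are nonzerodivisors in this ring.
\end{lemma}
\begin{proof}
Specialize $\a$ and the labels in an algebraically closed field. By the Chinese remainder theorem, the solution set is a product over the distinct values of the labels. Consider one factor. We may assume that all labels are $0$, that $m\geq1$, and that $k\le i,j$.

Write $X_b=-X_a+z^iF$ and $X_c=-X_a+z^jF'$, with $F,F'$ taken modulo $z^k$. The last relation becomes
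\[
X_a^2-\a\equiv z^aFF'\bmod z^{a+k}.
\]
It forces $X_a\equiv\pm\sqrt\a\bmod z^{\lceil a/2\rceil}$. For fixed $X_a$ it prescribes $FF'$ modulo $z^k$, which leaves at most $k$ parameters: if $F$ has order $s$, there are $k-s$ for $F$ and $s$ for $F'$. So the factor has dimension at most $\lfloor a/2\rfloor+k\le m-1$. If $2\a\ne0$, then $X_a=\pm\sqrt\a$ and the third linear relation forces $k=0$, so the factor is finite.

Return to the general case. The labels with $s$ distinct values form a set of dimension $s$, over which the fibres have dimension at most $m-s$. Hence all fibres over $\operatorname{Spec}\Z[\a]$ have dimension at most $m$. There are $3m$ variables and $2m$ relations. So $A(I,J,K)$ is a relative complete intersection over $\Z[\a]$. It is therefore flat over $\Z[\a]$, Cohen-Macaulay, and resolved by the Koszul complex.

Its associated primes are the generic points of the fibre over $\Q(\a)$. That fibre has pure dimension $m$ and is quasi-finite over $\Q(\a)[y]$. So none of its components lies in a hyperplane $y=y'$.
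\end{proof}

\subsection{The vertex}
Label the three bundles of arcs in $T$ by $I,J,K$, and put $\bV=(\bP_a\sqcup\bP_b\sqcup\bP_c)\otimes T$. Orient the boxes outward.

\begin{proposition}\label{vertex}
The polynomials of the three boxes define a ring isomorphism $A(I,J,K)\cong H(\End\bV)$.
\end{proposition}
\begin{proof}
The coefficients of these polynomials commute. The linear relations hold: insert a box on a bundle of arcs and apply lemma \ref{compare} at both ends. If $j=0$ or $k=0$, one box absorbs the others and the claim is proposition \ref{edge}.

We now induct on $k$. Assume the claim for $(I,J,K)$, with $I$ and $J$ nonempty. Choose $y_*\in I$, and put $I'=I\smallsetminus\{y_*\}$ and $K'=K\cup\{y_*\}$. We prove the claim for a vertex $\bV'$ with labels $(I',J,K')$, whose colors are $a-1,b,c+1$. Write $A,A'$ for the two rings and $E,E'$ for the two endomorphism complexes.

\textbf{Step 1.} Transfer to the $c$-group of $\bV$ the adjacent endpoint of the $a$-group. We can then glue $\bV$ to $\bV'$, drawn in mirror image. To make the labels match, insert positive braids next to $\bP_a$, $\bP_b$ and $\bP_{c+1}$; the transferred strand gets the label $y_*$. Let $Z$ be the resulting closed complex, shifted by $t^jq^{m-j}$. It has commuting actions of $E$ and $E'$.

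Orient all boxes from $\bV$ to $\bV'$. This changes the signs of all three polynomials of $\bV'$, which does not affect \eqref{rels}. Let $u$ and $u'$ be the top coefficients for $\bP_a$ and $\bP_{c+1}$. By lemma \ref{compare}, the polynomials of $\bV'$ act on $H(Z)$ as
\[
X_a'=X_a-u\,p_{I'}p_J,\qquad X_b'=X_b,\qquad X_c'=X_c+u'p_Jp_K.
\]
Use these formulas to identify $R[X_a,X_b,X_c,u']$ with $R[X_a',X_b',X_c',u]$.

Let $\ell$ be the coefficient of $z^k$ in the remainder of $X_b+X_c'$ modulo $p_{K'}$. Let $\ell'$ be the coefficient of $z^{i-1}$ in the remainder of $X_a+X_b$ modulo $p_I$. Each is a linear relation of one of the vertices, so both act null-homotopically on $Z$. The coefficient of $u'$ in $\ell\in A[u']$ is $p_J(y_*)$, and so is the coefficient of $u$ in $\ell'\in A'[u]$. By the remark after \eqref{rels},
\begin{equation}\label{common}
A[u']/(\ell)=A'[u]/(\ell').
\end{equation}

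\textbf{Step 2.} In $\bar Z$ the braids are absorbed. The cone of $u$ on $\bar Z$ is obtained by replacing $P_a$ by $Q_a$, which we draw with its copies of $P_{a-1}$ facing $V'$. Consider the diagrams in $(Q_a\sqcup P_b\sqcup P_c)\otimes T$. A non-identity term of $P_{a-1}$, $P_b$ or $P_c$ gives a turnback for $V'$. The remaining diagrams are $D_r\otimes T$. For $r<j$ there is a turnback in the $(c+1)$-group, and for $r>j$ there is one in the $b$-group. For $r=j$ there is none.

So lemma \ref{count} applies. The cone of $u$ on $\bar Z$ is the cone of a map $\bar E'\to\bar E'$ of degree $t^{2-2i}q^{2i}=\deg\ell'$. Symmetrically, the cone of $u'$ on $\bar Z$ is the cone of a map $\bar E\to\bar E$ of degree $\deg\ell$.

\textbf{Step 3.} We show that $H^1(\bar Z)=0$. There is a K\"unneth spectral sequence from $\operatorname{Tor}^R(A,\Z)$ to $H(\bar E)$. By lemma \ref{ci}, this Tor is the Koszul homology of \eqref{rels} at $\a=y=0$. There the linear relations are independent over $\Z$, and they remain so when we add $\bar\ell=x_{b,k}+x_{c,k}$. Hence $H(\bar E)$ vanishes in negative levels and in level $1$, it is $\Z$ in level $0$, and $\bar\ell$ has infinite order in it.

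By lemma \ref{twocell}(1), $\bar Z$ is the cone of some $\bar f\in H^2(\bar E[u'])$. Since $\bar\ell$ kills $H(\bar Z)$, it is an integer multiple of $\bar f$. So $\bar f$ has infinite order, and the long exact sequence gives $H^1(\bar Z)=0$.

Now lemma \ref{twocell} applies on both sides. The homology of $\bar E'$ vanishes in negative levels and in level $1$, and
\[
\Cone(f:E[u']\to E[u'])\simeq Z\simeq\Cone(f':E'[u]\to E'[u]).
\]
In particular $H^0(E')\cong H^0(Z)\cong H^0(E)=\Z[y]$, and the two generators $\zeta$ of $H^0(Z)$ agree up to sign. Since $\ell\zeta=\ell'\zeta=0$, the elements $\ell$ and $\ell'$ are integer multiples of $f$ and $f'$. No prime divides $p_J(y_*)$, so $f=\pm\ell$ and $f'=\pm\ell'$.

\textbf{Step 4.} By lemma \ref{ci}, $\ell$ is a nonzerodivisor in $A[u']$. Thus $H(Z)$ is the ring \eqref{common} times $\zeta$, and it is even.

Now use the long exact sequence of $f'$. It shows that $\ell'$ is surjective on the odd part of $H(E')[u]$. This part is bounded below in level, so it is zero. The sequence then shows that $\ell'$ is injective on $H(E')[u]$, with cokernel $H(Z)$. By induction on the level, $H(E')[u]$ is generated over $R$ by $u$ and the coefficients of $X_a',X_b',X_c'$.

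Let $g\in H^4(E')$ be the value of one of the quadratic relations of $A'$. It vanishes in $H(Z)$ by \eqref{common}. So $g=(g_0+g_1u)\ell'$, with $g_0\in H^2(E')$ and $g_1\in\Z[y]$. The coefficient of $u^2$ gives $g_1=0$, and the coefficient of $u$ then gives $p_J(y_*)g_0=0$. By lemma \ref{tame}(2), $g_0=0$. Hence $g=0$.

We obtain a surjection $A'[u]\to H(E')[u]$. It is bijective modulo $\ell'$, and $\ell'$ is injective on the target. So its kernel $\mathfrak k$ satisfies $\mathfrak k=\ell'\mathfrak k$, and $\mathfrak k=0$.
\end{proof}

For later use we record two facts from step 4:
\begin{equation}\label{ladderhom}
\ell'\text{ is a nonzerodivisor in }A'[u],\qquad H(Z)=A'[u]/(\ell')\cdot\zeta.
\end{equation}

\section{Duality}\label{dual}

\subsection{A polynomial model of the projector}
So far the classes $U_r$ act only up to homotopy. We now make the action strict. Choose cycles representing the $U_r$, adjoin polynomial variables $x_r$ to the morphism spaces, and define
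\[
\bP^{(r)}=\Cone(x_r-U_r:\bP_n\to\bP_n),
\]
\[
\tilde\bP_n=\bP_n\otimes\bP^{(0)}\otimes\bP_n\otimes\bP^{(1)}\otimes\dots\otimes\bP^{(n-1)}\otimes\bP_n.
\]
We call the factors $\bP_n$ \emph{plain}.

Let $\PP_n=\PP_n(X)$ be the specialization of $\tilde\bP_n$ at $y=0$. With $S=\Z[\a,x_0,\dots,x_{n-1}]$, it is an \emph{$S$-complex}. By this we mean a complex $Y\otimes_{\Z[\a]}S$ with an $S$-linear differential, where $Y$ is a bounded above graded object. We call it \emph{finite} if $Y$ is a finite sum of diagrams.

The sequence $0\to P_n[x_r]\xrightarrow{x_r-U_r}P_n[x_r]\to P_n\to0$ splits in each degree. So $\PP_n\simeq P_n$ when the variables are forgotten. For the same reason, replacing a box by $\tilde\bP_n$ does not change the homology of a closed deformed diagram, and $x_r$ acts on that homology as $U_r$.

\begin{lemma}\label{strict}
On $\tilde\bP_n$, multiplication by $x_r$ is homotopic to the action of $U_r$ on any plain factor, by a homotopy which is linear in all variables.
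\end{lemma}
\begin{proof}
Put $\mathbf B=\bP_n^{\otimes3}$ and $\mathbf C=\bP_n\otimes\bP^{(r)}\otimes\bP_n$, and work over $R[x_r]$. The homology of $\Hom(\mathbf B,\mathbf C)$ is $A_n[x_r]/(x_r-U_r)=A_n$, which is even. The quotient $\mathbf C/\mathbf B$ is $\mathbf B$ shifted by one level. Hence restriction
\[
H(\End\mathbf C)\to H(\Hom(\mathbf B,\mathbf C))
\]
is injective in even levels.

By lemma \ref{compare}, each $U_s$ acts in the same way on the three factors of $\mathbf B$. So on $\mathbf C$ the actions of $U_s$ on the two plain factors are homotopic over $R[x_r]$, and for $s=r$ they are homotopic to $x_r$. Tensor these homotopies with the other factors of $\tilde\bP_n$, and move $U_r$ from one plain factor to the next.
\end{proof}

The point of the lemma is that any polynomial relation among the classes $U$ on plain factors becomes a \emph{linearly} null-homotopic relation among the variables $x$.

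\begin{proposition}[Absorption rule]\label{absorption}
Let $k\le n$, and attach $\PP_k(X')$ to consecutive strands of $\PP_n(X)$, with the same orientation. The result is equivalent to $\PP_n(X)\otimes\Kos[X'-X]_0^k$, linearly in $X$ and $X'$.
\end{proposition}
\begin{proof}
Remove the factors of $\PP_k$ one at a time. A plain factor is absorbed. On $\PP_n\otimes P_k$, the action of $U_r$ on $P_k$ is linearly homotopic to $x_r$, by lemmas \ref{compare} and \ref{strict}. So the factor $\Cone(x_r'-U_r)$ can be replaced by $P_k\otimes\Kos(x_r'-x_r)$, and then $P_k$ is absorbed.
\end{proof}

\subsection{Self-duality}

\begin{lemma}\label{finite}
The complex $\PP_n$ is $S$-linearly equivalent to a finite $S$-complex.
\end{lemma}
\begin{proof}
Let $Y=\PP_n|_{x=0}$. At $\a=0$ it is equivalent to $\Cone(u_1)\otimes\dots\otimes\Cone(u_n)$, and so to a bounded complex. The functors $\mu_D$ kill $\a$. Hence the complexes $\mu_D(Y)$ are exact in low homological degrees, and Gaussian elimination retracts $Y$ onto a bounded complex.

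Now restore the terms involving $x$ by the perturbation lemma. The series are finite on each summand. Indeed, $Y$ is bounded above and finite in each degree, $x_r$ has negative homological degree for $r>0$, and $x_0$ has positive $q$-degree.
\end{proof}

For a finite $S$-complex $F\otimes S$, let $(F\otimes S)^*=F^\vee\otimes S$, with the dual differential. Using the lemma, we apply this to $\PP_n$. Put $\nu_n=t^{-n^2}q^{n(n+1)}$.

\begin{proposition}\label{selfdual}
There is an $S$-linear equivalence $\nu_n\PP_n^*\simeq\PP_n$.
\end{proposition}
\begin{proof}
Write $\PP$ for a finite model of $\PP_n$. Setting $X'=X$ in proposition \ref{absorption} gives
\begin{equation}\label{square}
\PP\otimes_S\PP\simeq\PP\otimes\Lambda[\eta_0,\dots,\eta_{n-1}],\qquad\deg\eta_r=t^{-2r-1}q^{2r+2}.
\end{equation}
By \eqref{olddual}, $\Hom_S(\PP^*,\PP)\cong\Hom(1_n,\PP\otimes_S\PP)$. Let $\phi:\nu_n\PP^*\to\PP$ correspond to the cycle $\iota\otimes\eta_0\cdots\eta_{n-1}$.

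The functor $\mu=\mu_{1_n}$ is monoidal and commutes with duality, since a product involving a non-identity diagram contains no identity diagram. It sends $\PP$ to the Koszul complex $\mathcal K$ of $x_0,\dots,x_{n-1}$ over $\Z[x]$, up to homotopy. Applying $\mu$ to \eqref{square}, we see that $\mu(\phi)$ generates the homology of $\Hom(\mathcal K^*,\mathcal K)=\mathcal K\otimes_{\Z[x]}\mathcal K$ in degree $\nu_n$, which is $\Z$. The usual isomorphism $\nu_n\mathcal K^*\cong\mathcal K$ is an integer multiple of this generator. Since $H(\mathcal K)=\Z$, the integer is $\pm1$, and $\mu(\phi)$ is an equivalence.

Let $Y$ be the cone of $\phi$ at $x=0$. It is bounded, it kills turnbacks, and $\mu(Y)$ is contractible. After Gaussian elimination it contains no identity diagram. Hence $Y\simeq P_n\otimes Y\simeq0$. By perturbation, the cone of $\phi$ is contractible over $S$.
\end{proof}

Let $\PP'$ be a model built from other choices, or the image of $\PP_n$ under a symmetry of the rectangle. Its classes $U_r$ agree with those of $\PP_n$ up to sign. After adjusting the signs of the variables, the same proof gives $\nu_n(\PP')^*\simeq\PP_n$. Hence $\PP'\simeq\PP_n$.

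\begin{definition}
For a closed network $G$, with a shading and with oriented edges, let $C(G)$ be obtained by placing $\PP_{n_e}(X_e)$ on each edge and applying $\ket{\ }$.
\end{definition}

This complex is well defined up to $S_G$-linear equivalence, and it is equivalent to a free complex of finite rank. Forgetting the variables recovers $\ket G$. A change of shading or orientation only changes signs of variables.

\subsection{The duality theorem}

\begin{theorem}\label{duality}
Let $M,N$ be spin networks with the same colored boundary, whose colors sum to $2m$. Then there is a homotopy equivalence of complexes of $\Z[\a]$-modules
\[
\Hom(M,N)\simeq q^m\nu_N\Hom_{S_N}\big(C(M\cup N^\dagger),S_N\big).
\]
For every closed network $G$ there is an $S_G$-linear equivalence $C(G)\simeq\nu_G\Hom_{S_G}(C(G),S_G)$, after a change of signs of variables on one side.
\end{theorem}
\begin{proof}
Let $\mathbb N=F\otimes S_N$ be the finite $S_N$-complex obtained by placing a finite model of $\PP_{n_e}$ on each edge of $N$. Then $\Hom(M,N)\simeq\Hom(M,\mathbb N)$. Apply \eqref{olddual} to each chain group of $M$ and to $F$, tensor with $S_N$, and take the product over the chain groups. By naturality this is compatible with the differentials, so
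\[
\Hom(M,\mathbb N)\cong q^m\Hom_{S_N}(\ket{M\cup\mathbb N^*},S_N).
\]
Duality commutes with planar composition. By proposition \ref{selfdual}, $\nu_N\mathbb N^*$ is therefore equivalent over $S_N$ to $N^\dagger$ with a polynomial model on each edge. Finally, replacing the projectors of $M$ by their polynomial models is an $S_N$-linear equivalence. This proves the first claim.

For the second, take $M=\varnothing$ and $N=G$. The equivalences which start from $\Hom(\varnothing,\mathbb N)$ are $S_G$-linear, and $C(G^\dagger)\simeq C(G)$ up to signs of variables.
\end{proof}

\section{Spin networks and morphisms}\label{calc}

\subsection{Vanishing}

\begin{proposition}\label{lower}
Suppose that the coloring of a closed network $G$ is a sum of $r$ circuits. Then, at $\a=0$ and over any field,
\[
\dim H^{2s-r}(\ket G)\ge\binom rs\qquad(0\le s\le r).
\]
\end{proposition}
\begin{proof}
At a vertex with colors $a,b,c$, exactly $(a+b-c)/2$ of the circuits use both of the edges $a$ and $b$, and similarly for the other pairs. Assign the circuits to the arcs of $T$ accordingly. On each edge $e$, choose a positive braid $\beta_e$ which joins the arcs assigned to the same circuit at its two ends.

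Let $\tau$ denote the positive full twist, and let $L_w$ be the link diagram obtained by replacing each $P_{n_e}$ by $\tau^w\beta_e$. It has $r$ components. No component crosses itself, because a circuit uses each edge at most once.

We first show that, in each fixed level, $\ket{L_w}$ and $\ket G$ have the same homology for large $w$. Let $D$ be a diagram. If $D$ has a cup at the position of the crossing $\sigma_i$, then $\sigma_i\otimes D\simeq t^{-1}q^2D$, which has level $1$. Otherwise $\sigma_i\otimes D$ consists of two diagrams in level $0$. So tensoring with a positive braid does not lower the least level of the terms of a complex, after simplifying term by term. This simplification is valid because our complexes are bounded above.

A non-identity diagram has a cup at some position $i$, and $\tau$ can be written as a positive word ending in $\sigma_i$. Hence $\tau$ raises the least level of a complex of non-identity diagrams by at least $1$. By theorem \ref{hog}(3) and Gaussian elimination, we may assume that the levels of the terms of $P_n$ are bounded below. Thus the cone of
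\[
\tau^w\beta_e\longrightarrow\tau^w\beta_e\otimes P_{n_e}\simeq P_{n_e}
\]
is equivalent to a complex whose least level tends to infinity with $w$. A closed diagram made by inserting one diagram on each edge has at most $\sum n_e$ circles, and each circle lowers the least level by $1$. So the least level of the cone of $\ket{L_w}\to\ket G$ also tends to infinity.

Batson and Seed \cite{BS15} prove the following over any field. The Khovanov homology of a link is at least as large in each level as the tensor product of the homologies of its components, after a shift by twice the total linking number. (Their grading $\ell$ is our level, since they use the opposite sign for the $q$-degree.) We place both terms of a crossing in level $0$, which differs from the standard normalization by the writhe. As $L_w$ has no self-crossings, its writhe is twice the total linking number, and the two shifts cancel. The components are unknots, each with homology in levels $\pm1$. This gives the stated bound for $L_w$, and hence for $G$.
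\end{proof}

\begin{theorem}\label{vanishing}
Let $M,N$ have the same colored boundary, and put $G=M\cup N^\dagger$. The following are equivalent.
\begin{enumerate}
\item $\Hom(M,N)\simeq0$.
\item $\Hom(N,M)\simeq0$.
\item $C(G)\simeq0$.
\item $G$ is not balanced.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (4), and let the edge $e$ outweigh the rest of a cut. A cut is a disjoint union of minimal cuts, so we may take the cut to be minimal. It is then dual to a simple closed curve. Thus $G$ is the trace of $P_{n_e}\otimes Y$, where every diagram in $Y$ has fewer than $n_e$ through strands. So $\ket G\simeq0$, and (3) follows from lemma \ref{contract}. If (4) fails, then theorem \ref{seymour} and proposition \ref{lower} show that (3) fails.

Theorem \ref{duality} shows that (3) implies (1). Assume (1), and let $\mathfrak m\subset S_N$ be generated by $\a$ and the edge variables. Tensor the acyclic complex $\Hom_{S_N}(C(G),S_N)$ with the Koszul complex on these generators. Since $C(G)$ is free and bounded above, this shows that $\Hom_\Z(C(G)/\mathfrak mC(G),\Z)$ is acyclic. The complex $C(G)/\mathfrak mC(G)$ is free of finite rank in each $q$-degree, so it is acyclic too. The generators of $\mathfrak m$ have positive $q$-degree, so Nakayama's lemma shows that $C(G)$ is acyclic. Hence (3) holds.

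Finally, (4) is symmetric in $M$ and $N$.
\end{proof}

\subsection{Graphical calculus}
All equivalences from now on are linear in the edge variables unless we say otherwise. We construct them in the deformed setting, where they can be checked on homology, and then specialize.

\begin{lemma}\label{criterion}
Let $\bY_0$ and $\bY$ be planar compositions of boxes, braids and models $\tilde\bP$, with the same labelled boundary. Let $S_0\subset S$ be their rings of variables, including $\a$ and the labels. Let $\Phi:\bY_0\to\bY$ be closed and $S_0$-linear, let $T$ be a diagram compatible with the labels, and let $g$ be a list of bihomogeneous elements of $S$. Write $Y_0$ and $Y$ for the specializations at $y=0$. Suppose that:
\begin{enumerate}
\item each element of $g$ is $S$-linearly null-homotopic on $\bY$;
\item through $\Phi$, the complex $H(\Hom(T,\bY_0))\otimes_{S_0}\Kos(g)$ is a resolution of $H(\Hom(T,\bY))$;
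\item $\Hom(D,Y_0)$ and $\Hom(D,Y)$ are acyclic for all diagrams $D\ne T$.
\end{enumerate}
Then $Y\simeq Y_0\otimes\Kos(g|_{y=0})$.
\end{lemma}
\begin{proof}
If $g_1=[\delta,h]$ on $\bY$, then $(\Phi,h\Phi)$ is a closed map $\bY_0\otimes_{S_0}\Kos(g_1)\to\bY$. Repeating this extends $\Phi$ to $\bY_0\otimes_{S_0}\Kos(g)$. Let $\mathbf C$ be the cone of the extension. By (2), $\Hom(T,\mathbf C)$ is acyclic. The labels form a regular sequence on its underlying module, so it remains acyclic at $y=0$. Now apply (3) and lemma \ref{contract}.
\end{proof}

In each application, (3) holds because projectors kill turnbacks.

\begin{proposition}[Circle rule]\label{circle}
$\ket{\Tr\PP_n(X)}\simeq q^{-n}\Kos[X^2-\a]_0^n$.
\end{proposition}
\begin{proof}
Let $\Phi:q^{-n}\varnothing\to\Tr\tilde\bP_n$ be given by $n$ disks followed by $\iota$. Let $g$ be the list of relations of $A_n$. Condition (1) follows from proposition \ref{edge} and lemma \ref{strict}. Condition (2) follows from proposition \ref{edge} and lemma \ref{ci}.
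\end{proof}

\begin{proposition}[Bigon rule]\label{bigon}
Regard $T$ as a diagram from $c$ strands to $a+b$ strands, and orient the three edges away from $T$. Then
\begin{multline*}
T^\dagger\otimes(\PP_a\sqcup\PP_b)\otimes T\otimes\PP_c\\
\simeq q^{-i}\,\PP_c\otimes\Kos\big([X_a+X_b]_0^i,\ [X_a+X_c]_0^j,\ [X_b+X_c]_0^k,\ [\Omega]_c^{i+j+k}\big).
\end{multline*}
\end{proposition}
\begin{proof}
Deform the left side to $\bY$, with labels $I$ on the $i$ circles of $T^\dagger\otimes T$ and $J,K$ on its through strands. Let $\Phi:q^{-i}\tilde\bP_c\to\bY$ be given by $i$ disks followed by $\iota\sqcup\iota$. Let $g$ consist of the linear relations \eqref{rels} and the coefficients of $z^c,\dots,z^{m-1}$ in the remainder of $\Omega$ modulo $p_Ip_Jp_K$.

The three plain factors next to $T$ form a copy of $\bV$. So proposition \ref{vertex} and lemma \ref{strict} give condition (1).

We check (2) with the diagram $1_c$. By \eqref{olddual}, $\Hom(1_c,\bY)\simeq q^{-i}\Hom(T,\bV)$, and $\Phi$ induces the natural map $A_c[I]\to A(I,J,K)$. Modulo $g$, the remainder of $\Omega$ has degree less than $c$, so it equals the remainder modulo $p_Jp_K$. By \eqref{omega}, with $a$ and $c$ exchanged, this is the remainder of $\a-X_c^2$. Hence $g$ and the relations of $A_c$ together generate the ideal \eqref{rels}. They are $2m$ in number, and the ideal has grade $2m$ by lemma \ref{ci}. So their Koszul complex is a resolution, which gives (2).
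\end{proof}

Next consider a triangle with sides $a,b,f$ and legs $c,d,e$, whose vertices are $(a,b,c)$, $(a,f,d)$ and $(b,f,e)$. We use the same letter for an edge and its color. Orient the legs outward, the sides $a$ and $b$ toward $c$, and the side $f$ toward $d$. Let
\[
m_d=(d+f-a)/2,\qquad m_e=(e+f-b)/2
\]
be the numbers of strands joining $f$ to $d$ and to $e$.

\begin{proposition}[Triangle rule]\label{triangle}
Suppose that $c=a+b$, that $m_e<f$, and that $c,d,e$ are the colors of a vertex. Then the triangle is equivalent to that vertex, shifted by $(t^{-1}q)^{(f-m_d)(f-m_e)}$ and tensored with
\[
\Kos\big([X_a-X_c]_0^a,\ [X_b-X_c]_0^b,\ [X_f-X_d]_0^{m_d},\ [X_f+X_e]_{(d+e-c)/2}^{m_e}\big).
\]
\end{proposition}

In the excluded case $m_e=f$, all three sides are removed by the absorption rule.

\begin{proof}
We begin with a single move, in the notation of the proof of proposition \ref{vertex}. Let $T'$ be the diagram underlying $V'$. Let $L$ be obtained from $T$ by attaching $\PP_a(X)$ to the $a$-group, transferring one endpoint as in step 1 there, and attaching $\PP_{a-1}(X')\sqcup\PP_b(X_b)\sqcup\PP_{c+1}$. We claim that
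\begin{equation}\label{ladder}
\begin{split}
L\simeq{}& t^{-j}q^j\,(\PP_{a-1}(X')\sqcup\PP_b(X_b)\sqcup\PP_{c+1})\otimes T'\\
&\otimes\Kos\big([X-X']_0^{a-1},\ [X+X_b]_{i-1}^i\big).
\end{split}
\end{equation}

Take the closed diagram which defines $Z$, remove its copy of $(T')^\dagger$, and replace $\bP_a$ by $\tilde\bP_a$. Call the result $\mathbf L_0$. By \eqref{olddual}, $\zeta$ is a closed map $t^{-j}q^jT'\to\mathbf L_0$. Attach $\tilde\bP_{a-1}\sqcup\tilde\bP_b\sqcup\tilde\bP_{c+1}$ to its source and target, and call the resulting map $\Phi$. At $y=0$ the target is equivalent to $L$, because the braids and the extra boxes are absorbed.

Let $g$ consist of the relations $X\equiv X'\bmod p_{I'}p_J$ and of $\ell'$. They are linearly null-homotopic by lemmas \ref{compare} and \ref{strict}. The former eliminate all coefficients of $X$ except $u$, so condition (2) of lemma \ref{criterion} is exactly \eqref{ladderhom}. This proves \eqref{ladder}.

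Return to the triangle. Absorbing $\PP_a$ and $\PP_b$ into $\PP_c$ gives the first two lists. Now $\PP_f$ has $m_d$ strands going to $d$ at its head, and $m_e$ strands going to $e$ at its tail. Its other strands go to consecutive endpoints of $\PP_c$.

Suppose that $f>m_d$. Insert an auxiliary $\PP_{f-1}(X')$ on all strands at the head of $\PP_f$ except the one farthest from $d$. Insert another auxiliary projector next to $\PP_c$, on that last strand and the $b$ strands beside it. Neither insertion changes the complex, once we forget the auxiliary variables. Apply \eqref{ladder} with $i=m_e$ and $j=f-m_e$, eliminate $X'$ using $[X_f-X']_0^{f-1}$, and absorb the second auxiliary projector.

We obtain a configuration of the same kind, with $(f,m_e,b)$ replaced by $(f-1,m_e-1,b+1)$ and with the truncation of $X_f$ as its polynomial. It is shifted by $(t^{-1}q)^{f-m_e}$ and tensored with $\Kos[X_f+X_e]_{m_e-1}^{m_e}$. We can do this $f-m_d$ times, since
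\[
m_e-(f-m_d)=(d+e-c)/2\ge0.
\]
What remains of $\PP_f$ is then absorbed by $\PP_d$, which gives the third list.
\end{proof}

\subsection{Some computations}

\begin{theorem}\label{koszul}
Let $G$ be a balanced closed network whose graph has no $K_4$ minor, or is a subdivision of a tetrahedron with a degenerate vertex. Then the four rules reduce $G$ to the empty network. Hence $C(G)$ is $S_G$-linearly equivalent to the shifted Koszul complex on the lists which they produce.

Conversely, every closed plane graph with vertices of valence two or three which has a $K_4$ minor has a balanced coloring for which $C(G)$ is not equivalent to a shifted Koszul complex of finitely many bihomogeneous polynomials.
\end{theorem}
\begin{proof}
Suppose that there is no $K_4$ minor. We induct on the number of edges. Delete the edges of color $0$. Since $C(G)$ is a tensor product over the components, we may assume that $G$ is connected. It has no bridge, because it is balanced. If it is a single loop, use the circle rule. Otherwise, if it has a bivalent vertex, use the absorption rule.

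In the remaining case $G$ is trivalent and has no loops. By Dirac's theorem \cite{Di52}, a simple graph of minimum degree three has a $K_4$ minor. So $G$ has two parallel edges. They bound a face, since otherwise the edges leaving them would be bridges. The edges leaving them either coincide or form a cut, so they have the same color. Apply the bigon rule. The smaller network is a minor of $G$. Its complex is not contractible, so it is balanced by theorem \ref{vanishing}. This completes the induction.

For a tetrahedron with a vertex $c=a+b$, remove the bivalent vertices and apply the triangle rule to the face containing $a$ and $b$. This leaves a theta network, which we have just treated.

Finally, a graph of maximum degree three with a $K_4$ minor contains a subdivision of $K_4$. Color it as in example \ref{tet}, and color all other edges by $0$. This coloring is balanced. The Euler characteristic of $C(G)$ is the evaluation of $G$ divided by $1-q^4$. That of a shifted Koszul complex has the form $\pm q^s\prod(1-q^{d_i})/\prod(1-q^{d'_j})$. Such a function is either zero or has only roots of unity as nonzero roots. Example \ref{tet} excludes both.
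\end{proof}

We close with the endomorphism complexes considered in \cite{H12}, now for trees of any size. Let $M$ be a trivalent tree network, and choose a leg $e_0$. At each vertex $v$, let $c$ be the edge leading toward $e_0$, let $a,b$ be the other two, and orient all three away from $v$. Let $g_v$ be the list in the bigon rule.

\begin{corollary}\label{trees}
There is a $\Z[\a]$-linear equivalence
\[
\End(M)\simeq\Kos\big([X_{e_0}^2-\a]_0^{n_{e_0}},\ (g_v)_v\big),
\]
where the Koszul complex is taken over $S_M$. If $M'$ is a different coloring of the same tree with the same boundary colors, then $\Hom(M,M')\simeq0$.
\end{corollary}
\begin{proof}
Let $M^0$ be the term of $M$ in homological degree $0$. Any other term $D$ has fewer than $n_e$ through strands at some edge $e$. Since $e$ separates the tree, $\ket{M\cup D^\dagger}\simeq0$. Hence
\[
\End(M)\simeq\Hom(M^0,M)\cong q^m\ket{M\cup(M^0)^\dagger}\simeq q^m\ket{M\cup M^\dagger}.
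\]
Put polynomial models on $M$ and ordinary projectors on $M^\dagger$. Remove bigons from the leaves toward $e_0$, absorbing the projectors of $M^\dagger$ along the way, and finish with the circle rule. The total shift is $q^{-m}$, because $n_{e_0}+\sum_v(a+b-c)/2=m$.

For the last claim, an edge and its mirror image form a cut in $M\cup(M')^\dagger$. Apply theorem \ref{vanishing}.
\end{proof}

\section{Appendix: homotopy lemmas}\label{app}

\subsection{Perturbation}\label{pert}
We use the perturbation lemma \cite{Ma01} in the following form. Let $C\simeq C'$ be bigraded complexes, and let $v$ be a finite set of even variables. Let $C[[v]]$ be the span of the bihomogeneous power series, with a continuous $\Z[v]$-linear differential which reduces to that of $C$. Then $C[[v]]$ is equivalent over $\Z[v]$ to $C'[[v]]$, with a differential of the same kind. Applied to the endomorphisms of a cone, this shows that a closed map of deformations is an equivalence if it is one at $y=0$.

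Call a complex of $R$-modules \emph{tame} if it is homotopy equivalent over $R$ to a free complex with finitely many generators below each level. Cones of maps between tame complexes are tame. Since morphism spaces of diagrams are free over $\Z[\a]$, a deformed morphism complex has the form $\bar C[[\a,y]]$. It is therefore tame whenever $\bar C$ is equivalent to a free complex of finite rank below each level; for such a complex every bihomogeneous power series is a polynomial.

\begin{lemma}\label{tame}
Let $C$ be tame.
\begin{enumerate}
\item If $\bar C$ is acyclic, then so is $C$.
\item Suppose that $H(\bar C)$ vanishes in negative levels and in level $1$. Then so does $H(C)$, the map $H^0(C)\to H^0(\bar C)$ is onto, and differences of distinct labels act injectively on $H^2(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter a free model by the powers of $(\a,y)$. The filtration is finite in each bidegree, and the associated graded complex has homology $H(\bar C)\otimes R$. Since $R$ lies in levels $0,4,8,\dots$, this proves everything except the last assertion. The same argument gives $H^1(C/(y-y')C)=0$, and the last assertion follows from the long exact sequence.
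\end{proof}

\begin{lemma}\label{contract}
Let $S$ be a polynomial ring over $\Z[\a]$ in edge variables, and let $C$ be an $S$-complex. If $\Hom(D,C)$ is acyclic for every diagram $D$, then $C$ is $S$-linearly contractible.
\end{lemma}
\begin{proof}
Write $C=Y\otimes S$. The variables have non-positive homological degree. So the differential maps the part $Y^s$ of homological degree $s$ into $Y^{>s}\otimes S$. Suppose that an $S$-linear map $h$ with $dh+hd=1$ has been defined on $Y^{>s}\otimes S$. Then $1-hd$ restricts to a cycle in $\Hom(Y^s,C)$. Define $h$ on $Y^s$ to be a primitive of this cycle, and continue downward.
\end{proof}

\subsection{Modules with two generators}

\begin{lemma}\label{twocell}
Let $B$ be a tame dg algebra over $R$, let $u$ be a central variable of level $2$ and even homological degree, and let $Z$ be a tame dg module over $B[u]$. Suppose that, in the derived category of $\bar B$, the cone of $u$ on $\bar Z$ is the cone of a map $\bar B\to\bar B$ whose degree $\omega$ has level at least $2$. Suppose also that one of $H(\bar B)$ and $H(\bar Z)$ vanishes in negative levels.
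\begin{enumerate}
\item Both vanish in negative levels. As a $\bar B[u]$-module, $\bar Z$ is quasi-isomorphic to the cone of a map $\bar B[u]\to\bar B[u]$ of degree $\omega$.
\item If $H^1(\bar Z)=0$, then $H^1(\bar B)=0$. As a $B[u]$-module, $Z$ is then quasi-isomorphic to the cone of a map $B[u]\to B[u]$ of degree $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ have homology bounded below in level, with least level $s$. By the long exact sequence, passing to the cone of an endomorphism of level at least $2$ does not change the homology in levels $\le s$. Apply this to $\bar B$ and to $\bar Z$. We find that both have no homology in negative levels, and that the image of $1\in\bar B$ in the cone lifts to a class $\bar\zeta\in H^0(\bar Z)$.

Let $Z'$ be the cone of the map $\bar B[u]\to\bar Z$ which sends $1$ to $\bar\zeta$. The cone of $u$ on $Z'$ is then a shifted copy of $\bar B$. Its generator lies in the least level, so it lifts to $Z'$. This gives a map from a shifted copy of $\bar B[u]$ to $Z'$. On the homology of the cone of this map, $u$ is invertible. That homology is bounded below in level, so it is zero. This proves (1).

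For (2), the long exact sequence from (1) shows that $H^1(\bar B[u])$ injects into $H^1(\bar Z)=0$. By lemma \ref{tame}(2), $\bar\zeta$ lifts to $\zeta\in H^0(Z)$. The cone of the resulting map $B[u]\to Z$ is tame, and its reduction is $Z'$. Since $Z'$ is a shifted copy of $\bar B[u]$, lemma \ref{tame}(2) lifts its generator as well. By lemma \ref{tame}(1), this lift identifies the cone with a shifted copy of $B[u]$.
\end{proof}

\end{document}
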